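\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{ga}{Standing Assumptions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\CR}{\mathcal{CR}}
\newcommand{\UM}{\mathcal U M}
\newcommand{\gab}{G_{\mathrm{ab}}}
\newcommand{\hgab}{\widehat G_{\mathrm{ab}}}
\newcommand{\uC}{\underline C}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Crossed products by locally inner actions]
{A direct computation of crossed products by locally inner actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

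\begin{abstract}
Let $\alpha$ be a locally inner action on a $\CR$-algebra $A$ of a group
$G$ with representation group $H$ and compactly generated
abelianization. Echterhoff and Williams showed that $A\rtimes_\alpha G$
is obtained by tensoring $A$ with a pull-back of $C^*(H)$ and twisting
the result by a principal $\hgab$-bundle. We give a short proof which
needs neither twisted crossed products nor the classification of locally
inner actions. The action is implemented locally by unitary
representations of $H$, and we write down the isomorphism in terms of
these.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the theorem of Echterhoff and Williams \cite{ew3}
which computes the crossed product of a locally inner action from two
topological invariants. The theorem covers the spectrum fixing actions
of a large class of groups on continuous-trace algebras, and it
underlies the description of noncommutative principal torus bundles in
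\cite{eno}. We give a short proof under the original hypotheses.

We first recall the setting. Let $G$ be a second countable locally
compact group, let $\gab=G/\overline{[G,G]}$, and let
\[
e\longrightarrow C\longrightarrow H\longrightarrow G\longrightarrow e
\]
be a second countable locally compact central extension. Fix a Borel
section $\kappa:G\to H$ with $\kappa(e)=e$, and put
$\sigma(s,t)=\kappa(s)\kappa(t)\kappa(st)^{-1}$. If
$\chi\mapsto[\chi\circ\sigma]$ is a topological isomorphism of
$\widehat C$ onto Moore's group $H^2(G,\T)$, then $H$ is a
\emph{representation group} and $G$ is \emph{smooth}. In that case we
identify $\widehat C$ with $H^2(G,\T)$.

Let $X$ be a second countable locally compact Hausdorff space. A
separable $C^*$-algebra $A$ belongs to $\CR(X)$ if $X$ is the complete
regularization of $\Prim(A)$, so that $C^b(X)$ is the center of $M(A)$.
An action $\alpha$ on $A$ is \emph{locally inner} if $X$ is covered by
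open sets $U$ such that every $\alpha_s$ restricts to an inner
automorphism of the ideal $C_0(U)\cdot A$. In \cite{ew2} such an action
is assigned a continuous map $\varphi_\alpha:X\to H^2(G,\T)$ and a class
$\zeta_H(\alpha)$ of principal $\hgab$-bundles over $X$. These
invariants, and the operations $\otimes_f$ and $*$, are defined in
Section~\ref{sec-def}.

\begin{thmnn}[{\cite[Theorem~6.6]{ew3}; Theorem~\ref{thm-main} below}]
Assume that $H$ is a representation group for $G$, that $\gab$ is
compactly generated, and that $\alpha$ is a locally inner action of $G$
on $A\in\CR(X)$. Put $f(x)=\varphi_\alpha(x)^{-1}$, and let $Z$ be a
principal $\hgab$-bundle in the class $\zeta_H(\alpha)$. Then
\[
A\rtimes_\alpha G\cong Z*\bigl(A\otimes_f C^*(H)\bigr)
\]
by a $C_0(X)$-linear, $\hgab$-equivariant isomorphism.
\end{thmnn}

The proof in \cite{ew3} works with Busby--Smith twisted actions. It uses
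the classification in \cite{ew2} to replace $\alpha$ stably by a product
of two model actions, and Rosenberg's theorem \cite{ros} to compare
$\alpha$ locally with a twisted action. A theorem on locally exterior
equivalent twisted actions \cite[Theorem~5.4]{ew3} reconciles the stable
and the local equivalences. Three further results on twisted crossed
products then bring in $C^*(H)$.

We work with ordinary representations of $H$ instead. The definition of
$\zeta_H(\alpha)$ already contains local representations $V^i$ of $H$
which implement $\alpha$. In $A\otimes_fC^*(H)$ the central character of
$V^i$ cancels that of the universal representation of $H$, so their
tensor product is a representation of $G$. This identifies the crossed
product locally. Two such identifications differ by a transition
function of $Z$, so they fit together. No result of \cite{ew3} is used.

The ingredients have a history. Dividing a covariant representation by
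unitaries which implement the action goes back to Mackey \cite{mackey}.
It is the usual way to compute crossed products by unitary actions
\cite{book} and by actions on the compact operators
\cite[Theorem~18]{green}, and a version with cocycles is
\cite[Proposition~4.8]{ew3}. The bundle attached to a locally unitary
action is due to Phillips and Raeburn \cite{pr}, and the view of
$C^*(H)$ as a bundle over $H^2(G,\T)$ to Packer and Raeburn \cite{para}.
Our patching step is a direct form of one half of
\cite[Proposition~3.14]{ew3}. The closest later work is that of
Echterhoff and Nest \cite{en}, who use Moore's splitting groups to
describe crossed products of continuous-trace algebras by way of
$C^*(H)$, and that of Echterhoff and Williams \cite{ew4} on inner
actions. Central extensions also replace Borel cocycles in the
deformation theory of Buss and Echterhoff \cite{be}. Our contribution is
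the observation that the representations $V^i$ can be read off from
$\zeta_H(\alpha)$, and that they alone give the whole theorem.

Section~\ref{sec-def} collects the definitions needed to read the
statement; our conventions and numbering follow the arXiv version of
\cite{ew3}. The proof occupies Sections~\ref{sec-lift}
and~\ref{sec-main}. The statement takes for granted that the invariants
exist, as was shown in \cite{ew2}. So that no work is hidden there, we
reprove this in Section~\ref{sec-exist} by Rosenberg's method. A reader
who accepts that $\zeta_H(\alpha)$ is defined can omit that section.

\section{Bundle operations and invariants}\label{sec-def}

\begin{ga}
From now on $G$, $H$, $A$, $\alpha$ and $f$ are as in the theorem, and
\[
\Gamma=\hgab,\qquad B=A\rtimes_\alpha G,\qquad D=A\otimes_fC^*(H).
\]
We write $\dot h$ for the image in $G$ of $h\in H$, and view elements of
$\Gamma$ as characters of both $G$ and $H$. For $c\in C$, the function
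$f_c\in C(X,\T)$ is given by $f_c(x)=f(x)(c)$. A \emph{representation}
of a group in $M(E)$ is a strictly continuous homomorphism into the
unitary group $\UM(E)$. Nondegenerate homomorphisms are extended to
multiplier algebras without comment.
\end{ga}

\subsection{$C_0(X)$-algebras}
If $E$ is a $C_0(X)$-algebra and $U$ is open, then $E_U$ is the ideal
$C_0(U)\cdot E$. The fibre over $x$ is $E_x=E/E_{X\setminus\{x\}}$, and
$(E_U)_x=E_x$ for $x\in U$. An element or multiplier $m$ has a value
$m(x)$ at each $x$, and $\|m\|=\sup_x\|m(x)\|$. A $C_0(X)$-linear
isomorphism $\Phi$ induces isomorphisms $\Phi^x$ of the fibres. See
\cite[Appendix~C]{book}.

\subsection{Crossed products and balanced tensor products}
Consider two kinds of pairs, in which $\pi:A\to M(E)$ is a nondegenerate
homomorphism:
\begin{itemize}
\item[(B)] $(\pi,w)$, where $w$ is a representation of $G$ in $M(E)$ and
$w_s\pi(a)w_s^*=\pi(\alpha_s(a))$;
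\item[(D)] $(\pi,W)$, where $W$ is a representation of $H$ in $M(E)$
which commutes with $\pi(A)$, and $W_c=\pi(f_c)$ for $c\in C$.
\end{itemize}
The crossed product $B$ has a universal pair $(i_A,i_G)$ of type~(B):
composing with it is a bijection from the nondegenerate homomorphisms
$B\to M(E)$ onto the pairs of type~(B).

The algebra $D$ is by definition the quotient of
$A\otimes_{\max}C^*(H)$ by the relations
$(g\circ f)a\otimes y=a\otimes gy$ for $g\in C_0(\widehat C)=C^*(C)$.
Here $c\in C$ corresponds to the function $\chi\mapsto\chi(c)$. A
commuting pair $(\pi,W)$ respects these relations exactly when
$g\mapsto\pi(g\circ f)$ is the integrated form of $W|_C$, that is, when
$\pi(f_c)=W_c$ for all $c$. So $D$ has a universal pair $(j_A,j_H)$ of
type~(D).

Both $B$ and $D$ are $C_0(X)$-algebras by way of $i_A$ and $j_A$. They
carry $C_0(X)$-linear dual actions $\widehat\alpha$ and $\mu$ of
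$\Gamma$, which fix $i_A(A)$ and $j_A(A)$ pointwise and satisfy
\[
\widehat\alpha_\chi(i_G(s))=\overline{\chi(s)}\,i_G(s),\qquad
\mu_\chi(j_H(h))=\overline{\chi(h)}\,j_H(h).
\]
A nondegenerate homomorphism of an ideal extends uniquely to the whole
algebra. Hence $B_U$ and $D_U$ have the same universal properties with
$A_U$ in place of $A$, and we keep the same names for their universal
pairs.

\subsection{The bundle product}\label{sec-product}
Let $q:Z\to X$ be a principal $\Gamma$-bundle. Then $Z\times_\Gamma D$
is the $C^*$-algebra of continuous functions $F:Z\to D$ such that
$F(\chi z)=\mu_{\bar\chi}(F(z))$ and $q(z)\mapsto\|F(z)\|$ vanishes at
infinity on $X$. The algebra $Z*D$ is its image under the homomorphism
\[
F\mapsto\widetilde F\in\prod_{z\in Z}D_{q(z)},\qquad
\widetilde F(z)=F(z)(q(z)).
\]
Functions $g\in C_0(X)$ and characters $\chi\in\Gamma$ act on the
$z$-coordinate of this product by $g(q(z))$ and by $\mu_\chi^{q(z)}$,
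respectively \cite[\S3]{ew3}.

\subsection{The invariants}\label{sec-inv}
If $u$ is a $2$-cocycle, a \emph{$u$-homomorphism} is a Borel map
$v:G\to\UM(E)$ with $v_e=1$ and $v_sv_t=u(s,t)v_{st}$. The value
$\varphi_\alpha(x)$ is the class of a scalar cocycle $\omega$ such that
$\alpha^x$ is implemented by an $\omega$-homomorphism.

Let $\tau:G\to\UM(C_0(X,\K))$ be an $f^*\sigma$-homomorphism, where
$f^*\sigma(s,t)=f_{\sigma(s,t)}$. For example, take the field of regular
$f(x)\circ\sigma$-representations on $L^2(G,\ell^2)$
\cite[Proposition~3.1]{horr}. Put $\gamma^o=\Ad\tau$. (In \cite{ew3},
$\gamma^o$ is introduced as the inverse, up to exterior equivalence, of
$\Ad v$ for a $\varphi_\alpha^*\sigma$-homomorphism $v$. This agrees
with our description, because $v\otimes_X\tau$ is multiplicative.)
We view multipliers of $C_0(X,\K)$ as multipliers of
$A\otimes_XC_0(X,\K)=A\otimes\K$ and of its ideals $A_U\otimes\K$, where
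they commute with $M(A_U)\otimes1$. Then
\[
(\alpha\otimes_X\gamma^o)_s=(\alpha_s\otimes\id)\circ\Ad\tau_s .
\]

By definition, $\zeta_H(\alpha)$ is the Phillips--Raeburn class of this
action. Explicitly, there are an open cover $\{U_i\}$ of $X$,
representations $w^i$ of $G$ in $M(A_{U_i}\otimes\K)$ which implement
$\alpha\otimes_X\gamma^o$, and continuous maps
$\gamma_{ij}:U_i\cap U_j\to\Gamma$ such that
\begin{equation}\label{eq-w}
w^i_s(x)=\gamma_{ij}(x)(s)\,w^j_s(x).
\end{equation}
The class $\zeta_H(\alpha)$ is that of the cocycle $\{\gamma_{ij}\}$. A
bundle $q:Z\to X$ belongs to this class if it has continuous sections
$z_i:U_i\to Z$ with
\begin{equation}\label{eq-z}
z_i(x)=\gamma_{ij}(x)\,z_j(x).
\end{equation}

\section{Lifts to the representation group}\label{sec-lift}

\begin{definition}
A \emph{lift} of $\alpha$ over an open set $U$ is a representation $V$
of $H$ in $M(A_U)$ such that $\Ad V_h=\alpha_{\dot h}$ on $A_U$ for all
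$h\in H$, and $V_c=\overline{f_c}$ for all $c\in C$.
\end{definition}

Since $\tau$ is an $f^*\sigma$-homomorphism, the formula
\begin{equation}\label{eq-T}
T_{c\kappa(s)}=f_c\,\tau_s\qquad(c\in C,\ s\in G)
\end{equation}
defines a Borel homomorphism $T:H\to\UM(C_0(X,\K))$. Borel homomorphisms
between Polish groups are continuous, so $T$ is a representation. It
satisfies $\Ad T_h=\gamma^o_{\dot h}$ and $T_c=f_c$.

\begin{lem}\label{lem-lift}
The formula $w_{\dot h}=(V_h\otimes1)T_h$ gives a bijection between the
lifts $V$ over $U$ and the representations $w$ of $G$ in
$M(A_U\otimes\K)$ which implement $\alpha\otimes_X\gamma^o$.
\end{lem}

\begin{proof}
Given $w$, the unitary $w_{\dot h}T_h^*$ implements
$\alpha_{\dot h}\otimes\id$. It therefore commutes with $1\otimes\K$,
and so equals $V_h\otimes1$ for a unique $V_h\in\UM(A_U)$. The map $V$
is strictly continuous, $\Ad V_h=\alpha_{\dot h}$, and
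$V_c=\overline{f_c}$. It is multiplicative because $w$ and $T$ are and
$T$ commutes with $V\otimes1$. Conversely, if $V$ is a lift, then
$h\mapsto(V_h\otimes1)T_h$ is a representation which is trivial on $C$
and implements $\alpha\otimes_X\gamma^o$.
\end{proof}

A lift is all that is needed to compute the crossed product over $U$.

\begin{prop}\label{prop-local}
If $V$ is a lift over $U$, then there is a $C_0(X)$-linear,
$\Gamma$-equivariant isomorphism $\Phi:B_U\to D_U$ such that
\begin{equation}\label{eq-Phi}
\Phi(i_A(a))=j_A(a),\qquad \Phi(i_G(\dot h))=j_A(V_h)\,j_H(h).
\end{equation}
\end{prop}

\begin{proof}
We claim that
\[
w_{\dot h}=\pi(V_h)W_h
\]
is a bijection between the pairs $(\pi,w)$ of type~(B) and the pairs
$(\pi,W)$ of type~(D) for $A_U$. Given $W$, the right-hand side is a
product of commuting representations of $H$. It equals
$\pi(\overline{f_c}f_c)=1$ on $C$, and it implements $\alpha$. Given
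$w$, the unitaries $W_h=\pi(V_h)^*w_{\dot h}$ commute with $\pi(A_U)$,
and hence with every $\pi(V_k)$. So $W$ is a representation, and
$W_c=\pi(f_c)$. This proves the claim.

Applying the claim to the two universal pairs gives nondegenerate
homomorphisms $\Phi:B_U\to M(D_U)$ and $\Psi:D_U\to M(B_U)$, where
$\Phi$ satisfies \eqref{eq-Phi} and
\[
\Psi(j_A(a))=i_A(a),\qquad \Psi(j_H(h))=i_A(V_h)^*\,i_G(\dot h).
\]
Both composites fix the universal pairs, so both are the identity. With
products denoting closed spans, nondegeneracy now gives
\[
\Psi(D_U)=\Psi\bigl(\Phi(B_U)D_U\bigr)=B_U\Psi(D_U)=B_U .
\]
Thus $\Phi$ is an isomorphism of $B_U$ onto $D_U$. It is $C_0(X)$-linear
by the first formula in \eqref{eq-Phi}. It is equivariant because
$\mu_\chi\circ\Phi$ and $\Phi\circ\widehat\alpha_\chi$ agree on
$(i_A,i_G)$.
\end{proof}

\section{Crossed products by locally inner actions}\label{sec-main}

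It remains to assemble the local isomorphisms.

\begin{thm}\label{thm-main}
Under the standing assumptions, let $q:Z\to X$ be a principal
$\hgab$-bundle in the class $\zeta_H(\alpha)$. Then there is a
$C_0(X)$-linear, $\hgab$-equivariant isomorphism of $A\rtimes_\alpha G$
onto $Z*(A\otimes_fC^*(H))$.
\end{thm}

\begin{proof}
Take $U_i$, $w^i$, $\gamma_{ij}$ and $z_i$ as in \S\ref{sec-inv}.
Lemma~\ref{lem-lift} turns $w^i$ into a lift $V^i$ over $U_i$, and
Proposition~\ref{prop-local} turns $V^i$ into an isomorphism
$\Phi_i:B_{U_i}\to D_{U_i}$. Let $x\in U_i\cap U_j$. Cancelling $T$ in
\eqref{eq-w} gives $V^j_h(x)=\overline{\gamma_{ij}(x)(h)}\,V^i_h(x)$.
Hence
\[
\Phi_j^x=\mu^x_{\gamma_{ij}(x)}\circ\Phi_i^x ,
\]
since by \eqref{eq-Phi} the two sides agree on the images of $A$ and $G$
in $M(B_x)$. Together with \eqref{eq-z}, this shows that the isomorphism
\[
\theta_z=\mu^x_{\bar\chi}\circ\Phi_i^x:B_x\to D_x,\qquad z=\chi z_i(x),
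\]
depends only on $z$. Define
\[
\Theta:B\to\prod_{z\in Z}D_{q(z)},\qquad
\Theta(b)(z)=\theta_z\bigl(b(q(z))\bigr).
\]
Each $\theta_z$ is an equivariant isomorphism, and
$\|b\|=\sup_x\|b(x)\|$. So $\Theta$ is an isometric, $C_0(X)$-linear,
equivariant homomorphism.

To find its range, take $g\in C_c(U_i)$ and $d\in D$. Define
$F\in Z\times_\Gamma D$ by $F(\chi z_i(x))=g(x)\mu_{\bar\chi}(d)$ over
$U_i$, and $F=0$ elsewhere. Then
\begin{equation}\label{eq-range}
\widetilde F=\Theta\bigl(\Phi_i^{-1}(g\cdot d)\bigr).
\end{equation}
Now let $i$, $g$ and $d$ vary. By a partition of unity, the elements
$\Phi_i^{-1}(g\cdot d)$ span a dense subspace of $B$. Likewise the
functions $F$ span a dense subspace of $Z\times_\Gamma D$, because
composition with $z_i$ identifies the elements vanishing off
$q^{-1}(U_i)$ with $C_0(U_i,D)=C_0(U_i)\otimes D$. Both $\Theta(B)$ and
$Z*D$ are closed, being ranges of homomorphisms of $C^*$-algebras. So
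\eqref{eq-range} gives $\Theta(B)=Z*D$.
\end{proof}

\begin{remark}
The standing assumptions served only to supply the lifts $V^i$ and the
maps $\gamma_{ij}$. Once these are given, the argument applies to any
central extension $H$ and any $C_0(X)$-linear action on a
$C_0(X)$-algebra, separable or not. For instance, taking $H=G$ gives
$A\rtimes_\alpha G\cong Z*(A\otimes_{\max}C^*(G))$ for a locally unitary
action of an arbitrary $G$ on $A\in\CR(X)$; compare
\cite[Theorem~5.9]{ew3}.
\end{remark}

\section{Existence of the invariants}\label{sec-exist}

Here we check that the data in \S\ref{sec-inv} exist. The argument is
essentially that of Rosenberg \cite[Theorem~2.1]{ros}, and we claim no
novelty for it. It uses the following standard facts.
\begin{itemize}
\item[(a)] For $A\in\CR(X)$ and $U$ open, the central unitaries of
$M(A_U)$ with the strict topology form the Polish group $C(U,\T)$ with
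the compact-open topology \cite[\S\S2--3]{ew2}.
\item[(b)] A continuous surjective homomorphism of Polish groups is open
and has a Borel section \cite[Proposition~5]{moore},
\cite[Theorem~12.17]{kechris}.
\item[(c)] Let $\nu$ be a probability measure equivalent to Haar measure
on $G$. Let $\uC^n$ be the Polish group of Borel maps $G^n\to\T$ modulo
null sets, with convergence in measure. The coboundary
$\partial\lambda(s,t)=\lambda(s)\lambda(t)\overline{\lambda(st)}$ is a
continuous map $\uC^1\to\uC^2$ with kernel $\Gamma$. The topological
group $H^2(G,\T)$ is the quotient of the closed group of cocycles in
$\uC^2$ by $\partial\uC^1$ \cite{moore}.
\item[(d)] If $L$ is a closed Lie subgroup of a Hausdorff topological
group $P$, then $P\to P/L$ has continuous local sections
\cite[\S4.1]{palais}.
\end{itemize}

\begin{prop}\label{prop-exist}
The map $\varphi_\alpha$ is continuous, and $\alpha$ has a lift over
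some neighborhood of each point of $X$.
\end{prop}

\begin{proof}
Choose an open neighborhood $U$ of the point over which $\alpha$ is
inner. The Polish group
$\{(s,m)\in G\times\UM(A_U):\alpha_s|_{A_U}=\Ad m\}$ maps onto $G$. By
(b) and~(a), $\alpha$ is therefore implemented on $A_U$ by a
$u$-homomorphism $v$, where $u$ takes values in $C(U,\T)$. Put
$u_x(s,t)=u(s,t)(x)$. The map $x\mapsto u_x\in\uC^2$ is continuous by
dominated convergence, so $\varphi_\alpha(x)=[u_x]$ is continuous on
$U$. Moreover, each
\[
\omega_x=u_x\cdot(f(x)\circ\sigma)
\]
is a coboundary, and $\omega_x(s,t)$ is continuous in $x$ for all $s,t$.

Since $H^2(G,\T)\cong\widehat C$ is Hausdorff, $\partial\uC^1$ is
closed. By~(b) it is isomorphic to $\uC^1/\Gamma$, and $\uC^1$ induces
the usual topology on $\Gamma$. Since $\gab$ is compactly generated,
$\Gamma$ is a Lie group. So by~(d) we can shrink $U$ and find a
continuous map $x\mapsto\lambda_x$ from $U$ to $\uC^1$ with
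$\partial\lambda_x=\omega_x$. Now $\omega_x$ is the coboundary of some
everywhere defined Borel function, from which $\lambda_x$ differs by a
character. Hence we can choose representatives for which
$\partial\lambda_x=\omega_x$ holds everywhere. Then for every $s\in G$,
\[
\lambda_x(s)=\int_G\omega_x(s,t)\,\lambda_x(st)\,
\overline{\lambda_x(t)}\,d\nu(t).
\]
The integrand is continuous in $x$ for convergence in measure, so
$\lambda(s):x\mapsto\lambda_x(s)$ belongs to $C(U,\T)$. The map
$s\mapsto\lambda(s)$ is Borel, because point evaluations generate the
Borel structure of $C(U,\T)$.

Thus $v'_s=\overline{\lambda(s)}\,v_s$ is a Borel map which implements
$\alpha$ and satisfies $v'_sv'_t=\overline{f_{\sigma(s,t)}}\,v'_{st}$.
As in \eqref{eq-T}, $V_{c\kappa(s)}=\overline{f_c}\,v'_s$ defines a
representation of $H$, and this is a lift.
\end{proof}

Choose lifts $V^i$ over an open cover $\{U_i\}$ of $X$.
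Lemma~\ref{lem-lift} converts them into the representations $w^i$ of
\S\ref{sec-inv}. Over $U_i\cap U_j$ the unitaries $V^i_h(V^j_h)^*$ are
central, and they form a representation of $H$ which is trivial on $C$.
By~(a) this representation is given by a continuous map
$\gamma_{ij}:U_i\cap U_j\to\Gamma$, and \eqref{eq-w} follows.

\end{document}
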